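\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=false]{hyperref}

\def\RR{{\mathbf R}}
\def\QQ{{\mathbf Q}}
\def\CC{{\mathbf C}}
\def\AAA{{\mathbf A}}
\def\cJ{\mathcal{J}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}

\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Val}{Val}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Valuations computing asymptotic jumping numbers]
{A short proof of the existence of valuations computing
asymptotic jumping numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
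\thanks{2020 \emph{Mathematics Subject Classification}.
Primary 14F18; Secondary 12J20, 14B05.}

\begin{abstract}
  Jonsson and Musta\c{t}\u{a} proved that on a regular excellent scheme
  over $\QQ$, each jumping number of a graded sequence of ideals is
  computed by a real valuation, whose center can be prescribed. We give a
  short proof of this theorem. The valuation is any common point of a
  directed family of compact sets, on which the log discrepancy is at most
  one. Apart from basic commutative algebra, the proof relies only on log
  resolutions and Tychonoff's theorem.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The log canonical threshold of a nonzero proper ideal $\fra$ on a smooth
complex variety $X$ is the least value of $A(v)/v(\fra)$, where $v$ runs
over the divisorial valuations and $A$ is the log discrepancy. There is a
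least value because a log resolution of $\fra$ leaves only finitely many
candidates. For a graded sequence of ideals $\fra_\bullet$ one sets
\begin{equation*}
  \lct(\fra_\bullet)=\sup_m m\cdot\lct(\fra_m)
  \qquad\text{and}\qquad
  v(\fra_\bullet)=\inf_m\frac{v(\fra_m)}{m}.
\end{equation*}
Now infinitely many resolutions are involved, and divisorial valuations no
longer suffice. Jonsson and Musta\c{t}\u{a} showed that real valuations do.

\begin{thmA}[\cite{JM}]
  If $\fra_\bullet$ is a graded sequence of ideals on $X$, and $\dim X>0$,
  then $\lct(\fra_\bullet)=A(v)/v(\fra_\bullet)$ for some nontrivial real
  valuation $v$ centered on $X$.
\end{thmA}

Their full result, \cite[Theorem~7.3]{JM}, goes further in three ways. It
holds on regular excellent schemes over $\QQ$. It applies to the jumping
number $\lambda=\lct^\frq(\fra_\bullet)$ attached to any nonzero ideal
$\frq$. Finally, the center of $v$ can be taken to be the generic point
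$\xi$ of any given irreducible component of the locus where $\frq$ is not
contained in the multiplier ideal $\cJ(\fra_\bullet^\lambda)$. The purpose
of this note is to give a short proof of this full statement; see
Theorem~\ref{main}. We use the definitions of~\cite{JM}, but none of its
results.

The original proof maximizes $v(\fra_\bullet)/(A(v)+v(\frq))$ over the
valuations centered at $\xi$ and normalized by $v(\frm_\xi)=1$. One then has
to show that nothing is lost by fixing the center, and that $A$ stays
bounded along a maximizing sequence. To this end, $\fra_\bullet$ and $\frq$
are enlarged so as to contain powers of $\frm_\xi$, and it is shown that
$\lambda$ does not change \cite[Propositions~7.14 and~7.15]{JM}. That proof
also uses the invariance of $A$ under completion
\cite[Proposition~5.13]{JM}, and a continuity property of
$v\mapsto v(\fra_\bullet)$ derived from the Subadditivity Theorem
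\cite[Corollary~6.4]{JM}.

All of these steps can be left out. The idea is to normalize by the log
discrepancy, and to ask only that the center specialize to $\xi$. The
valuations that are nonnegative on $\cO_{X,\xi}$ and satisfy $A(v)\le1$ form
a compact set $W$. Inside it, consider the closed subsets
\begin{equation*}
  W_m=\Bigl\{v\in W\Bigm| 1+v(\frq)\le\lambda\,\frac{v(\fra_m)}{m}\Bigr\}.
\end{equation*}
The definition of the multiplier ideal provides a divisorial valuation in
each $W_m$, and we have $W_{km}\subseteq W_m$. Hence these sets have a common
point $v$. The constant $1$ keeps $v$ away from the trivial valuation. A
single inequality, checked on a log resolution, then shows both that $v$
computes $\lambda$ and that its center is $\xi$.

Let us indicate what is owed to earlier work. The use of Tychonoff's theorem
together with the lower semicontinuity of $A$ comes from
\cite[Proposition~5.9]{JM}, in a framework going back to~\cite{BFJ}. The
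inequality just mentioned is standard (compare
\cite[Proposition~6.2]{JM}), and the way we use it to locate the center is
that of \cite[Remark~7.2]{JM}. The closest argument to ours is that of
Boucksom, de Fernex, Favre and Urbinati \cite[\S4]{BdFFU}, who describe
asymptotic multiplier ideals on complex varieties by applying Dini's lemma,
that is, by intersecting nested compact sets. They normalize along an
auxiliary subscheme, and rely on a properness theorem for $A$ deduced
from~\cite{JM}. For smooth projective varieties, the compactness of
$\{A\le1\}$ is implicit in the work of Boucksom and Jonsson
\cite[Theorem~2.1 and Appendix~A]{BJ}. Limits of valuations with $A=1$ are
used in~\cite{Xu} and~\cite{BLX}, following~\cite{LX}; there a minimizer is
known to exist beforehand, and compactness comes from two-sided bounds on
$v(\frm_\xi)$. Our contribution is the observation that the sets $W_m$ give
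the entire theorem directly, with no normalizing ideal, no estimate on a
maximizing sequence, and no change in $X$, $\fra_\bullet$ or $\frq$.

Theorem~A was extended to klt varieties by Blum \cite[Theorem~B.1]{Blum},
and our proof covers that case as well. Canton~\cite{Canton} adapted the
original argument to positive characteristic. It was conjectured
in~\cite{JM} that computing valuations are quasi-monomial. Xu~\cite{Xu}
proved that some quasi-monomial valuation computes $\lct(\fra_\bullet)$, and
a proof of the full conjecture is given in the recent
preprint~\cite{BGMSYZ}. Both papers take the existence theorem as an input.
We do not discuss here the conjecture or its reduction to affine space
\cite[Theorem~D]{JM}.

Section~\ref{prelim} contains the definitions. We prove two lemmas
in~\S\ref{bounded}, and the theorem in~\S\ref{computing}. The appendix
verifies, for excellent schemes, the textbook fact that a simple normal
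crossing pair is log canonical. A reader interested only in varieties can
ignore it.

\section{Preliminaries}\label{prelim}

Throughout, $X$ is a separated, regular, connected, excellent (in
particular Noetherian) scheme over $\QQ$, with function field $K$. An ideal
on $X$ is a coherent ideal sheaf.

\subsection{Valuations}
Let $\Val_X$ be the set of valuations $v\colon K^*\to\RR$ whose valuation
ring dominates the local ring of some point of $X$. This point is unique,
and is the \emph{center} $c_X(v)$. We allow the trivial valuation, and put
$v(0)=\infty$. For an ideal $\fra$, we denote by $v(\fra)$ the least value
of $v$ on the stalk of $\fra$ at $c_X(v)$.

For $x\in X$, let $V_x$ be the set of real valuations of $K$ that are
nonnegative on $\cO_{X,x}$. These are exactly the $v\in\Val_X$ such that $x$
lies in the closure of $c_X(v)$. If $f_1,\dots,f_r$ generate $\fra_x$, then
\begin{equation}\label{generators}
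  v(\fra)=\min_jv(f_j)\quad\text{for all $v\in V_x$}.
\end{equation}

If $Y\to X$ is proper and birational, then each $v\in\Val_X$ has a unique
center $c_Y(v)$ on $Y$. For a Cartier divisor $G$ on $Y$, we write $v(G)$
for the value of $v$ on a local equation of $G$ at $c_Y(v)$.

\subsection{Log discrepancy}
A \emph{log-smooth pair} $(Y,D)$ over $X$ consists of a proper birational
morphism $\pi\colon Y\to X$, with $Y$ regular, and a reduced simple normal
crossing divisor $D$ on $Y$ outside of which $\pi$ is an isomorphism. The
irreducible components of $D$ are always denoted by $D_i$. The pair is a
\emph{log resolution} of an ideal $\fra$ if $\fra\cdot\cO_Y=\cO_Y(-F)$ for a
divisor $F$ supported on $D$. By Hironaka's theorem, as extended by Temkin
\cite{Tem1,Tem2}, every nonzero ideal on $X$ has a log resolution.

For $Y$ regular, and proper and birational over $X$, the effective divisor
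$K_{Y/X}$ is defined by the ideal $\Fitt_0(\Omega_{Y/X})$. The log
discrepancy of a prime divisor $E$ on such a $Y$ is the positive integer
$A_E=1+\ord_E(K_{Y/X})$. The \emph{log discrepancy} of $v\in\Val_X$ is
\begin{equation}\label{defA}
  A(v)=\sup_{(Y,D)}\sum_iv(D_i)A_{D_i}
  =\sup_{(Y,D)}v(K_{Y/X}+D)\in[0,\infty],
\end{equation}
where $(Y,D)$ runs over the log-smooth pairs. This is the definition
in \cite[(5.1) and (5.2)]{JM}, written out: the sum is what is denoted there
by $A(r_{Y,D}(v))$. Clearly $A(cv)=cA(v)$ for $c>0$. The classical fact that
simple normal crossing pairs are log canonical amounts to the inequality
\begin{equation}\label{lc}
  A(\ord_E)\le A_E.
\end{equation}
See \cite[Corollary~2.31]{KM} for varieties, and the appendix for a proof in
our setting.

\subsection{Multiplier ideals}
Let $\fra$ be a nonzero ideal, with a log resolution as above, and let
$t\ge0$. The \emph{multiplier ideal} is
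$\cJ(\fra^t)=\pi_*\cO_Y(K_{Y/X}-\lfloor tF\rfloor)$. In other words,
$f\in\cO_{X,x}$ belongs to $\cJ(\fra^t)_x$ if and only if
\begin{equation}\label{defJ}
  \ord_{D_i}(f)+A_{D_i}>t\ord_{D_i}(\fra)
  \quad\text{for all $i$ such that $x\in\pi(D_i)$}.
\end{equation}
As is well known, this ideal does not depend on the resolution. (In fact,
by~\eqref{lc} and Lemma~\ref{estimates}(ii) below, condition~\eqref{defJ}
implies the same inequality for every $E$ with $\ord_E\in V_x$.) For a
nonzero ideal $\frq$, the \emph{jumping number} $\lct^\frq(\fra)$ is the
least $t$ such that $\frq\not\subseteq\cJ(\fra^t)$, or $\infty$ if there is
none. It is positive, and for $\frq=\cO_X$ it is the log canonical threshold.

\subsection{Graded sequences}
A \emph{graded sequence} $\fra_\bullet=(\fra_m)_{m\ge1}$ consists of ideals,
not all zero, with $\fra_m\fra_n\subseteq\fra_{m+n}$. Put
$S=\{m\mid\fra_m\ne0\}$ and
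\begin{equation*}
  v(\fra_\bullet)=\inf_{m\in S}\frac{v(\fra_m)}{m},
  \qquad
  \lct^\frq(\fra_\bullet)=\sup_{m\in S}m\cdot\lct^\frq(\fra_m).
\end{equation*}
For $m\in S$ and $k\ge1$, the inclusion $\fra_m^k\subseteq\fra_{km}$ gives
$km\in S$ and $\cJ(\fra_m^{t/m})\subseteq\cJ(\fra_{km}^{t/km})$. As $X$ is
Noetherian, one of the ideals $\cJ(\fra_m^{t/m})$ contains all the others.
It is the \emph{asymptotic multiplier ideal} $\cJ(\fra_\bullet^t)$. Thus
$\frq\subseteq\cJ(\fra_\bullet^t)$ if and only if $t/m<\lct^\frq(\fra_m)$
for some $m\in S$, that is,
\begin{equation}\label{jump}
  \frq\subseteq\cJ(\fra_\bullet^t)
  \quad\Longleftrightarrow\quad
  t<\lct^\frq(\fra_\bullet).
\end{equation}

\section{Valuations of bounded log discrepancy}\label{bounded}

\subsection{Estimates on a log resolution}
An inequality for the divisors on a log resolution passes to an arbitrary
valuation $v$ by summing with the weights $v(D_i)$.

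\begin{lemma}\label{estimates}
  Let $\fra$ be a nonzero ideal on $X$.
  \begin{enumerate}
  \item[(i)] There is $C>0$ such that $v(\fra)\le C\cdot A(v)$ for all
    $v\in\Val_X$.
  \item[(ii)] If $v\in\Val_X$ and $v(\fra)>0$, then
    $v(\cJ(\fra^t))+A(v)>t\cdot v(\fra)$ for all $t\ge0$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $(Y,D)$ be a log resolution of $\fra$. Then
  \begin{equation*}
    v(\fra)=\sum_iv(D_i)\ord_{D_i}(\fra)
    \qquad\text{and}\qquad
    A(v)\ge\sum_iv(D_i)A_{D_i}.
  \end{equation*}
  Hence (i) holds for any $C>0$ with $\ord_{D_i}(\fra)\le CA_{D_i}$ for all
  $i$.

  For (ii), let $x=c_X(v)$, and choose $f\in\cJ(\fra^t)_x$ with
  $v(f)=v(\cJ(\fra^t))$. We have $v(D_i)>0$ exactly when $c_Y(v)\in D_i$,
  and in that case $x\in\pi(D_i)$. There is at least one such $i$, because
  $v(\fra)>0$. Factoring $f$ in the regular local ring $\cO_{Y,c_Y(v)}$, and
  then using~\eqref{defJ}, we get
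  \begin{equation*}
    v(f)+A(v)\ge\sum_iv(D_i)\bigl(\ord_{D_i}(f)+A_{D_i}\bigr)
    >t\sum_iv(D_i)\ord_{D_i}(\fra)=t\cdot v(\fra).\qedhere
  \end{equation*}
\end{proof}

\subsection{Compactness}
We regard valuations as points of $\RR^{K^*}$, with the product topology.

\begin{lemma}\label{compact}
  For every $\xi\in X$, the set $W=\{v\in V_\xi\mid A(v)\le1\}$ is compact.
\end{lemma}

\begin{proof}
  The valuation axioms and nonnegativity on $\cO_{X,\xi}$ are closed
  conditions, so $V_\xi$ is closed in $\RR^{K^*}$. Given a log-smooth pair
  $(Y,D)$, cover $Y$ by finitely many affine open sets $U_j$ on which
  $K_{Y/X}+D$ has an equation $g_j$. The closed sets
  $\{v\in V_\xi\mid v\ge0\text{ on }\cO(U_j)\}$ cover $V_\xi$, and on the
  $j$th one we have $v(K_{Y/X}+D)=v(g_j)$. Hence $v\mapsto v(K_{Y/X}+D)$ is
  continuous on $V_\xi$. By~\eqref{defA}, $W$ is closed in $\RR^{K^*}$.

  Let $f\in\cO_{X,\xi}$ be nonzero, and let $\fra$ be the ideal of its
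  divisor of zeros on $X$, so that $\fra_\xi=(f)$. By
  Lemma~\ref{estimates}(i), we have $0\le v(f)=v(\fra)\le C$ for all
  $v\in W$. Each element of $K^*$ is a quotient of two such $f$, so each
  coordinate is bounded on $W$. We conclude by Tychonoff's theorem.
\end{proof}

\section{Existence of computing valuations}\label{computing}

\subsection{The result}
A nontrivial $v\in\Val_X$ \emph{computes} $\lct^\frq(\fra_\bullet)$ if
\begin{equation*}
  \lct^\frq(\fra_\bullet)=\frac{A(v)+v(\frq)}{v(\fra_\bullet)},
\end{equation*}
where the quotient is $\infty$ when $v(\fra_\bullet)=0$. Part~(ii) of the
next statement is \cite[Theorem~7.3]{JM}. Part~(i) says that a computing
valuation minimizes the quotient.

\begin{theorem}\label{main}
  Let $\fra_\bullet$ be a graded sequence and $\frq$ a nonzero ideal on
  $X$, and put $\lambda=\lct^\frq(\fra_\bullet)$.
  \begin{enumerate}
  \item[(i)] If $v\in\Val_X$ and $v(\fra_\bullet)>0$, then
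    $A(v)+v(\frq)\ge\lambda\cdot v(\fra_\bullet)$.
  \item[(ii)] If $\lambda<\infty$, then the zero locus $Z$ of
    $(\cJ(\fra_\bullet^\lambda):\frq)$ is nonempty, and the generic point
    $\xi$ of any irreducible component of $Z$ is the center of a valuation
    that computes $\lambda$.
  \end{enumerate}
\end{theorem}

When $\lambda=\infty$, part (i) and~\eqref{lc} force
$\ord_E(\fra_\bullet)=0$ for all $E$, so every divisorial valuation computes
$\lambda$. Theorem~A therefore follows in all cases, by taking $\frq=\cO_X$.

\subsection{Proof of Theorem~\ref{main}}
Given $t\ge0$, choose $m\in S$ with $\cJ(\fra_\bullet^t)=\cJ(\fra_m^{t/m})$.
Since $v(\fra_m)/m\ge v(\fra_\bullet)$, Lemma~\ref{estimates}(ii) gives
\begin{equation}\label{strict}
  v(\cJ(\fra_\bullet^t))+A(v)>t\cdot v(\fra_\bullet)
  \quad\text{whenever $v(\fra_\bullet)>0$}.
\end{equation}
For $t<\lambda$ we have $v(\frq)\ge v(\cJ(\fra_\bullet^t))$ by~\eqref{jump}.
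Letting $t$ increase to $\lambda$ proves~(i).

We turn to (ii). The set $Z$ consists of the points $x$ with
$\frq_x\not\subseteq\cJ(\fra_\bullet^\lambda)_x$, so it is nonempty
by~\eqref{jump}. Let $W\subseteq V_\xi$ be the compact set of
Lemma~\ref{compact}, and for $m\in S$ put
\begin{equation*}
  W_m=\Bigl\{v\in W\Bigm| 1+v(\frq)\le\lambda\,\frac{v(\fra_m)}{m}\Bigr\}.
\end{equation*}
By~\eqref{generators}, this is a closed subset of $W$.

Each $W_m$ is nonempty. Indeed, since $\xi\in Z$, some $f\in\frq_\xi$ lies
outside $\cJ(\fra_m^{\lambda/m})_\xi$. By~\eqref{defJ}, there is a prime
divisor $E$ on a log resolution of $\fra_m$ such that $\ord_E\in V_\xi$ and
\begin{equation*}
  A_E+\ord_E(\frq)\le A_E+\ord_E(f)\le\lambda\,\frac{\ord_E(\fra_m)}{m}.
\end{equation*}
In view of~\eqref{lc}, the valuation $A_E^{-1}\ord_E$ belongs to $W_m$.

The inclusion $\fra_m^k\subseteq\fra_{km}$ gives $W_{km}\subseteq W_m$.
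Hence a finite intersection $W_{m_1}\cap\dots\cap W_{m_r}$ contains the
nonempty set $W_{m_1\cdots m_r}$. By compactness, some $v$ lies in all the
$W_m$, and then
\begin{equation*}
  A(v)+v(\frq)\le1+v(\frq)\le\lambda\cdot v(\fra_\bullet).
\end{equation*}
In particular $v(\fra_\bullet)>0$, so $v$ is nontrivial. By~(i), both
inequalities are equalities. Thus $v$ computes $\lambda$.

Finally, \eqref{strict} with $t=\lambda$ now reads
$v(\cJ(\fra_\bullet^\lambda))>v(\frq)$, which implies $c_X(v)\in Z$. But
$\xi$ lies in the closure of $c_X(v)$, and is the generic point of an
irreducible component of $Z$. Therefore $c_X(v)=\xi$.\qed

\subsection{Complements}

\begin{remark}
  The proof shows that $\bigcap_mW_m$ is precisely the set of valuations
  with center $\xi$ and log discrepancy $1$ that compute $\lambda$. This set
  is therefore compact. By contrast, $\{v\in V_\xi\mid A(v)=1\}$ need not be
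  compact. For example, the orders of vanishing along a sequence of distinct
  lines through the origin of $\AAA^2_\CC$ converge to the trivial
  valuation. This is why we put $A(v)\le1$ in the definition of $W$, and the
  constant $1$ in place of $A(v)$ in that of $W_m$.
\end{remark}

\begin{remark}
  Theorem~\ref{main} holds, with the same proof, for a klt pair
  $(X,\Delta)$ over an algebraically closed field of characteristic zero.
  One lets $A_E$ be the log discrepancy of $E$ with respect to $(X,\Delta)$,
  and uses only those log-smooth pairs for which $D$ contains the strict
  transform of the support of $\Delta$. Multiplier ideals are again given
  by~\eqref{defJ}, the numbers $A_E$ are positive by the klt assumption,
  and~\eqref{lc} holds by \cite[Lemma~2.30 and Corollary~2.31]{KM}.
  In~\eqref{defA} and Lemma~\ref{compact} one replaces $K_{Y/X}+D$ by the
  $\QQ$-divisor $\sum_iA_{D_i}D_i$, using local equations for an integral
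  multiple of it. The case $\Delta=0$, $\frq=\cO_X$ recovers
  \cite[Theorem~B.1]{Blum}.
\end{remark}

\appendix
\section{Simple normal crossing pairs on excellent schemes}

We prove~\eqref{lc} by the usual computation with blowups. Since our
schemes need not be of finite type over a field, we phrase it in terms of
Jacobian ideals, as in~\cite{LS}.

Let $R\subseteq R'$ be regular local rings with fraction field $K$, with
$R'$ essentially of finite type over $R$, and put
$\Jac_{R'/R}=\Fitt_0(\Omega_{R'/R})$. Write $R'=P/I$, where $P$ is the
localization of $R[x_1,\dots,x_n]$ at a prime ideal. As $P$ and $R'$ are
regular, $I$ is generated by $\hgt(I)$ elements. Moreover $\hgt(I)=n$,
because $I\cap R=0$ and $I$ corresponds to a $K$-rational point of
$\AAA^n_K$. Hence $\Jac_{R'/R}$ is generated by the Jacobian determinant of
$n$ generators of $I$. (This shows, in particular, that $K_{Y/X}$ is a
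divisor.) If $R'\subseteq R''$ is a second such extension, the two
presentations combine to give a presentation of $R''$ over $R$ whose
Jacobian matrix is block triangular. Therefore
\begin{equation}\label{chain}
  \Jac_{R''/R}=\Jac_{R'/R}\cdot\Jac_{R''/R'}.
\end{equation}

Fix a prime divisor $E$ on a regular scheme that is proper and birational
over $X$, and let $\cO_E$ be the valuation ring of $\ord_E$.

\begin{lemma}\label{jacobian}
  Let $R$ be a regular local ring with fraction field $K$, such that
  $\cO_E$ dominates $R$ and is essentially of finite type over it. If
  $y_1,\dots,y_r$ is part of a regular system of parameters of $R$, then
  \begin{equation*}
    1+\ord_E(\Jac_{\cO_E/R})\ge\sum_{i=1}^r\ord_E(y_i).
  \end{equation*}
\end{lemma}

\begin{proof}
  We use induction on the nonnegative integer $N=\ord_E(\Jac_{\cO_E/R})$.
  After completing and reordering the system of parameters, we may assume
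  that $r=\dim R$ and that $y_1$ has the least order. If $r=1$, then
  $R=\cO_E$ and both sides equal~$1$.

  Suppose that $r\ge2$. Since the $y_i$ form a regular sequence, the subring
  $B=R[y_2/y_1,\dots,y_r/y_1]$ of $\cO_E$ has the presentation
  \begin{equation*}
    B=R[T_2,\dots,T_r]/(y_1T_2-y_2,\dots,y_1T_r-y_r).
  \end{equation*}
  Let $R'$ be the localization of $B$ at the center of $\ord_E$. The
  quotient $B/y_1B$ is the polynomial ring in the $T_i$ over the residue
  field of $R$. Hence $R'$ is regular, and $y_1$, together with those
  $y_i/y_1$ that have positive order, is part of a regular system of
  parameters of $R'$. The presentation also gives $\Jac_{R'/R}=(y_1^{r-1})$,
  so by~\eqref{chain}
  \begin{equation*}
    \ord_E(\Jac_{\cO_E/R'})=N-(r-1)\ord_E(y_1)<N.
  \end{equation*}
  The induction hypothesis, applied to $R'$, yields
  \begin{equation*}
    1+N-(r-1)\ord_E(y_1)\ge\ord_E(y_1)+\sum_{i=2}^r\ord_E(y_i/y_1),
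  \end{equation*}
  which is the required inequality.
\end{proof}

\begin{proof}[Proof of~\eqref{lc}]
  Let $(Y,D)$ be a log-smooth pair, and let $R$ be the local ring of $Y$ at
  the center of $\ord_E$. Using~\eqref{chain}, and applying
  Lemma~\ref{jacobian} to local equations of the $D_i$ through this center,
  we get
  \begin{equation*}
    A_E=\ord_E(K_{Y/X})+1+\ord_E(\Jac_{\cO_E/R})\ge\ord_E(K_{Y/X}+D).
  \end{equation*}
  Taking the supremum over $(Y,D)$ gives $A_E\ge A(\ord_E)$.
\end{proof}

\end{document}
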